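\documentclass[a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{a4wide}
\allowdisplaybreaks

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\e}{\epsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Symmetries from a single energy estimate]
{Symmetries of vacuum spacetimes with a compact Cauchy horizon from a single energy estimate}
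\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Petersen and R\'acz that a smooth vacuum spacetime with a compact Cauchy horizon of constant non-zero surface gravity has a Killing vector field.
The known proof solves the Killing equation to infinite order at the horizon and then applies a well-posedness theory for wave equations with data on the horizon.
We need neither step.
The Killing vector field is obtained as a limit of solutions to ordinary Cauchy problems, posed on spacelike hypersurfaces that approach the horizon.
One first order energy estimate controls the limit.
The main observation is that the wave gauge condition pushes the growth exponent in this estimate below the critical value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to the strong cosmic censorship conjecture, a Cauchy horizon should occur in a vacuum spacetime only under exceptional circumstances.
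For compact horizons, Moncrief and Isenberg \cite{MI1983} conjectured that these circumstances always include the presence of a Killing vector field.
They proved this for analytic four-dimensional spacetimes when the generators of the horizon are closed, and later when the horizon is non-degenerate and non-ergodic \cite{MI2020}.
Friedrich, R\'acz and Wald \cite{FRW1999} treated smooth metrics in the non-degenerate case with closed generators.
Petersen and R\'acz \cite{PR} then removed every condition on the orbit structure of the generators, in all dimensions.
Their theorem is the subject of this paper.

The proof in \cite{PR} has two parts.
The first is an induction over transversal derivatives, with a maximum principle at each order, which solves the Killing equation to infinite order at the horizon.
The second is an application of Petersen's existence and uniqueness theorem for wave equations with a prescribed full expansion at a compact Cauchy horizon, the main result of the separate paper \cite{P2018}.
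We know of no other proof in this generality.
The later works \cite{BR2021,GM2021} verify the hypothesis on the surface gravity for non-degenerate horizons, and \cite{P2019} builds on \cite{PR} to continue the Killing vector field across the horizon.

The proof given here dispenses with both parts.
Near the horizon there is a time function $\tau$, comparable to proper time, and an obvious extension $W$ of the generator.
The first order geometry of the horizon already gives $\cL_Wg = O(\tau^2)$ and $\n\cL_Wg = O(\tau)$ in an adapted orthonormal frame.
Let $Z_\delta$ solve $\Box Z_\delta = 0$ with the Cauchy data of $W$ on the spacelike hypersurface $\{\tau = \delta\}$.
Then $\cL_{Z_\delta}g$ solves a wave equation, and its initial energy norm is $O(\delta)$.
For a general $2$-tensor this norm can grow by the factor $\tau/\delta$, which is just too much to conclude anything as $\delta \to 0$.
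The new observation is that only two null components can produce this rate, and that the gauge condition $\Box Z_\delta = 0$ prevents them from carrying all of the energy (Lemma~\ref{le: key}).
The factor therefore improves to $(\tau/\delta)^\lambda$ with $\lambda < 1$, and $\cL_{Z_\delta}g \to 0$.
No higher order estimates are required, because a Killing vector field solves a linear ODE along every curve and is thus automatically smooth up to the horizon.

We now fix the setting, which is that of \cite{PR}.
Let $(M,g)$ be a smooth, connected, time-oriented Lorentzian manifold of dimension $n+1 \geq 2$ and signature $(-,+,\dots,+)$.
Let $\Sigma \subset M$ be a closed acausal topological hypersurface, not necessarily compact.
Its Cauchy development $D(\Sigma)$ is open and globally hyperbolic.
The boundary of $D(\Sigma)$ is the disjoint union of two closed sets, the future and past Cauchy horizons $\cH_\pm$, and $I^\pm(\cH_\pm)$ does not meet $D(\Sigma)$; see \cite[Chap.~14]{ON}.
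Let $\cH$ be one of the two horizons, assumed non-empty.
When smooth, it is a lightlike hypersurface.

\begin{definition}
The surface gravity of $\cH$ \emph{can be normalised to a non-zero constant} if $\n_VV = \kappa V$ for some constant $\kappa \neq 0$ and some smooth nowhere vanishing lightlike vector field $V$ tangent to $\cH$.
\end{definition}

The following is the main result of \cite{PR}, where it is Theorem 1.2.

\begin{thm}[Existence of a Killing vector field] \label{thm: main}
Assume that $(M,g)$ is Ricci-flat, that $\cH$ is compact, smooth and totally geodesic, and that its surface gravity can be normalised to a non-zero constant.
Then there is a smooth vector field $Z$ on $\cH \cup D(\Sigma)$ with
\[
	\cL_Zg = 0, \qquad Z|_\cH = V.
\]
In particular, $Z$ is non-trivial and is lightlike on $\cH$.
Near $\cH$ it is spacelike in $D(\Sigma)$, and every smooth extension of it across $\cH$ is timelike outside $\overline{D(\Sigma)}$.
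\end{thm}

The asymptotic statement \cite[Thm.~1.1]{PR}, which serves there as the first step, is bypassed here and is not reproved.
Besides basic causality theory, we use two standard results on globally hyperbolic spacetimes.
\begin{itemize}
\item[(A)] A linear wave equation with smooth coefficients has a unique smooth global solution for given smooth data on a compact spacelike Cauchy hypersurface \cite[Thm.~3.2.11]{BGP}.
\item[(B)] A connected globally hyperbolic spacetime is diffeomorphic to $\R \times S$ in such a way that the lines $\R \times \{x\}$ are timelike and the slices $\{s\} \times S$ are Cauchy hypersurfaces \cite{BS}.
\end{itemize}

Several ingredients are borrowed, although we prove them all.
The null time function comes from \cite{P2018}, and the content of Subsection~\ref{sec: time} and of Lemma~\ref{le: Cauchy} is known \cite{P2018,PR,GM2021,KP}.
Propagating a Killing vector field by $\Box Z = 0$ is classical \cite{M1975} and is also done in \cite{FRW1999,PR}.
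Approximating a singular initial value problem by regular ones is a familiar device, compare \cite{P2018,FL}.
That the wave gauge controls particular null components of a metric perturbation is central, in a different problem, to the work of Lindblad and Rodnianski \cite{LR}.
The ODE for Killing vector fields is due to Kostant \cite{K}.

Section~\ref{sec: approximate} constructs and estimates the vector fields $Z_\delta$.
Section~\ref{sec: Killing} passes to the limit and proves Theorem~\ref{thm: main}.
The Appendix recalls the derivation of three classical identities.

\section{Existence of approximate Killing vector fields} \label{sec: approximate}

The hypotheses of Theorem~\ref{thm: main} are in force from now on.
After reversing time and rescaling $V$ if necessary, $\cH$ is the past horizon and $\n_VV = V$.
Our conventions are
\[
	R(X,Y) = [\n_X,\n_Y] - \n_{[X,Y]}, \qquad
	\Ric(X,Y) = \tr\, R(\cdot,X)Y, \qquad
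	\Box = -\tr_g\n^2 .
\]
Vectors and covectors are identified by means of $g$.

\subsection{The null time function} \label{sec: time}

Since $\cH$ is totally geodesic, $g(\n_XV,Y) = -g(V,\n_XY) = 0$ for $X,Y$ tangent to $\cH$.
Hence
\[
	\n_XV = \omega(X)V, \qquad X \in T\cH,
\]
for a one-form $\omega$ on $\cH$ with $\omega(V) = 1$.
Let $\gamma$ be the restriction of $g$ to $T\cH$.
It has kernel $\R V$ and is positive definite on $\ker\omega$.

\begin{lemma} \label{le: horizon}
We have $\cL_V\gamma = 0$ and $\cL_V\omega = 0$.
\end{lemma}
\begin{proof}
The first equation follows from $g(\n_XV,Y) = 0$.
For the second we argue as in \cite{GM2021}.
If $X,Y \in T\cH$, then $R(Y,X)V = d\omega(Y,X)V$.
The endomorphism $R(\cdot,X)V$ takes values in $V^\perp = T\cH$, so its trace can be computed on $T\cH$.
This gives $d\omega(V,X) = \Ric(X,V) = 0$.
As $\omega(V)$ is constant, Cartan's formula yields $\cL_V\omega = 0$.
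\end{proof}

Let $L$ be the lightlike vector field along $\cH$ with $L \perp \ker\omega$ and $g(L,V) = -1$, so that $g(L,X) = -\omega(X)$ for $X \in T\cH$.
The map $(t,x) \mapsto \exp_x(tL)$ identifies $(-\e,\e) \times \cH$ with a neighbourhood of $\cH$.
We decrease $\e$ whenever necessary.
Extend $\gamma$, $\omega$ and $V$ to this product independently of $t$, and call the extension of $V$ by the name $W$.

\begin{lemma} \label{le: metric}
We have $g = g_0 + tk$, where
\[
	g_0 := -dt \otimes \omega - \omega \otimes dt + 2t\,\omega \otimes \omega + \gamma
\]
and $k$ is a smooth tensor field with $k(V,X) = 0$ for all $X \in T\cH$ at $t = 0$.
\end{lemma}
\begin{proof}
By the choice of $L$, the tensors $g$ and $g_0$ agree at $t = 0$.
For a vector field $X$ on $\cH$,
\begin{align*}
	\cL_{\p_t}g(V,X)
		&= g(\n_VL,X) + g(\n_XL,V)
		= -V\omega(X) + \omega(\n_VX) + \omega(\n_XV) \\
		&= -\cL_V\omega(X) + 2\,\omega(\n_XV)
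		= 2\,\omega(X)
		= \cL_{\p_t}g_0(V,X). \qedhere
\end{align*}
\end{proof}

\subsection{Properties of the null time function}

On $U := (0,\e) \times \cH$ set $\tau := \sqrt{2t}$.
It ranges over an interval $(0,\tau_0)$ with $\tau_0 \leq 1$, and we denote its level sets by $\cH_\tau$.
Then
\[
	g_0 = -d\tau^2 + (\tau\omega - d\tau)^2 + \gamma .
\]
By Lemma~\ref{le: horizon}, the flow of $V$ preserves $\ker\omega$ and $\gamma$.
Transporting a frame from a small transversal, we obtain local orthonormal frames $f_2,\dots,f_n$ of $\ker\omega$ which commute with $V$.
Extend them independently of $t$.
Together with
\[
	f_0 := \p_\tau + \tau^{-1}W, \qquad f_1 := \tau^{-1}W
\]
they form a $g_0$-orthonormal frame with $[W,f_a] = 0$.
Indices $a,b$ run from $0$ to $n$, the index $j$ from $1$ to $n$, and the index $i$ from $2$ to $n$.

Write $\cO^m$ for the functions of the form $\tau^m\phi(\tau,x)$ with $\phi$ smooth up to $\tau = 0$, and for the tensors whose frame components are of this form.
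Each $f_a$ maps $\cO^m$ to $\cO^{m-1}$, whereas $W$ maps $\cO^m$ to itself.
The vectors $f_0 - f_1 = \tau\p_t$, $f_1 = \tau^{-1}W$ and $f_i$ form a basis, and Lemma~\ref{le: metric} says that $k(W,W)$ and $k(W,f_i)$ lie in $\cO^2$.
Hence $k(f_a,f_b) \in \cO^0$, that is,
\begin{equation} \label{eq: Gram}
	g(f_a,f_b) - \eta_{ab} \in \cO^2, \qquad \eta = \mathrm{diag}(-1,1,\dots,1).
\end{equation}

The Gram--Schmidt process, applied in the order $f_1,\dots,f_n,f_0$, thus gives a $g$-orthonormal frame with $e_a - f_a \in \cO^2$.
The $e_j$ span $T\cH_\tau$, so $\cH_\tau$ is spacelike.
The unit normal $e_0$ and the unit vector $e_1$ along $W$ are defined on all of $U$, and $e_0\tau - 1 \in \cO^2$.
We measure tensors with the Riemannian metric $\ip{\cdot}{\cdot}$ for which the $e_a$ are orthonormal, and write $|\cdot|$ for its norm.
Since $\cH$ is compact, finitely many frames suffice, and all constants below are uniform on $U$.

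Define the boost $B$ by
\[
	Be_0 = e_1, \qquad Be_1 = e_0, \qquad Be_i = 0,
\]
and let it act on tensors as a derivation.
It is skew for $g$ and symmetric for $\ip{\cdot}{\cdot}$.

\begin{lemma} \label{le: frame}
We have
\begin{equation} \label{eq: connection}
	\n_{e_a}e_b - \tau^{-1}\delta_{a1}Be_b \in \cO^0
\end{equation}
and
\begin{equation} \label{eq: bounds}
	|R| \leq C\tau^{-1}, \qquad |\cL_Wg| \leq C\tau^2, \qquad |\n\cL_Wg| \leq C\tau .
\end{equation}
\end{lemma}
\begin{proof}
We have $[f_0,f_1] = -\tau^{-1}f_1$, and the brackets of all other pairs lie in $\cO^0$.
Modulo $\cO^0$, the $e_a$ satisfy the same relations, so \eqref{eq: connection} follows from the Koszul formula.
In terms of the connection matrices $\Gamma(e_a) \in \tau^{-1}\delta_{a1}B + \cO^0$,
\[
	R(e_a,e_b) = e_a\Gamma(e_b) - e_b\Gamma(e_a) + [\Gamma(e_a),\Gamma(e_b)] - \Gamma([e_a,e_b]).
\]
Terms of order $\tau^{-2}$ occur only in $R(e_0,e_1)$.
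They are $e_0(\tau^{-1})B$ and $\tau^{-2}B$, and they cancel modulo $\cO^0$.
Finally, $\cL_Wg(f_a,f_b) = Wg(f_a,f_b) \in \cO^2$ by \eqref{eq: Gram}, and hence $\n\cL_Wg \in \cO^1$.
\end{proof}

\begin{lemma} \label{le: Cauchy}
The set $U$ is contained in $D(\Sigma)$, while $(-\e,0) \times \cH$ is disjoint from $\overline{D(\Sigma)}$.
Each $\cH_\tau$ is a Cauchy hypersurface for $U$, and also for the union $D'$ of those components of $D(\Sigma)$ which meet $U$.
\end{lemma}
\begin{proof}
For small $\e$, the set $(-\e,\e) \times \cH$ meets $\p D(\Sigma)$ only in $\cH$.
Each component of $\{t \neq 0\}$ therefore lies inside $D(\Sigma)$ or outside its closure.
Since $g(W,W) = 2t + O(t^2)$, the orbits of $W$ in $\{t<0\}$ are inextendible timelike curves confined to compact sets.
Global hyperbolicity forbids such curves, so $\{t<0\}$ lies outside.
As $\cH \subset \p D(\Sigma)$, the set $U$ lies inside.

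The gradient of $t$ is lightlike on $\cH$ and timelike on $U$.
Because $I^-(\cH)$ misses $U$, the function $t$ increases towards the future.
An inextendible causal curve in $U$ cannot remain in a compact slab in either direction, so $t$ takes every value on it exactly once.
Thus $\cH_\tau$ is a Cauchy hypersurface for $U$.

A past directed causal curve in $D(\Sigma)$ starting on $\cH_\tau$ cannot reach $\cH$, so it stays in $U$ with $t$ decreasing.
Hence $\cH_\tau$ is acausal in $D(\Sigma)$.
Write a component of $D'$ as $\R \times S$, using (B).
The part of $\cH_\tau$ in it is compact and non-empty, and its projection to the connected manifold $S$ is an injective local diffeomorphism.
It is therefore the graph of a bounded function on $S$.
An inextendible timelike curve meets every slice, so it meets this graph.
\end{proof}

\subsection{The wave equations}

For a symmetric $2$-tensor field $h$, put $\beta(h) := \Div\, h - \frac12\, d\,\tr_g h$.
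The equation $\beta(h) = 0$ is the wave gauge condition.
We need the following classical facts about Ricci-flat metrics, which are derived in the Appendix.

\begin{lemma} \label{le: identities}
Let $Z$ be a vector field, possibly distributional, and let $h = \cL_Zg$.
\begin{itemize}
\item[(i)] We have $\Box Z = -\beta(h)$.
\item[(ii)] If $\Box Z = 0$, then $\Box h = R * h$, a fixed linear combination of contractions of $R \otimes h$.
\item[(iii)] If $h = 0$, then $\n^2_{X,Y}Z = R(X,Z)Y$ for all $X,Y$.
\end{itemize}
\end{lemma}

Let $d\mu_\tau$ be $\tau^{-1}$ times the induced volume density of $\cH_\tau$.
By \eqref{eq: Gram}, it is uniformly comparable to the volume density of the fixed Riemannian metric $\gamma + \omega \otimes \omega$ on $\cH$.
The energy norm of a tensor field $u$ is defined by
\[
	\|u\|_\tau^2 := \int_{\cH_\tau} \left( |\n u|^2 + \tau^{-1}|u|^2 \right) d\mu_\tau .
\]
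Writing $p = \n u$ and $p_a = \n_{e_a}u$, we shall see that its growth is governed by the quadratic form
\[
	q(p) := 2\ip{Bp_0}{p_1} - |p_0|^2 - |p_1|^2 .
\]

\begin{lemma}[The energy estimate] \label{le: energy}
Let $u$ be a smooth tensor field of rank one or two on $U$ such that
\[
	q(\n u) \leq \lambda|\n u|^2, \qquad |\Box u| \leq K\tau^{-1}|u| + A\tau
\]
for constants $\lambda \in [0,1]$ and $K,A \geq 0$.
Then, for $0 < \delta \leq \tau < \tau_0$,
\[
	\|u\|_\tau \leq C\left( (\tau/\delta)^\lambda\,\|u\|_\delta + A\tau^2 \right),
\]
where $C$ depends only on the geometry and on $K$.
\end{lemma}
\begin{proof}
Identify tensors with their arrays of components in the frame $e_a$.
By \eqref{eq: connection}, up to errors $O(|p|)$,
\begin{align*}
	\n^2_{e_1,e_0}u &= e_1p_0 + \tau^{-1}(Bp_0 - p_1), \\
	\n^2_{e_1,e_1}u &= e_1p_1 + \tau^{-1}(Bp_1 - p_0), \\
	\n^2_{e_a,e_b}u &= e_ap_b \qquad \text{for } a \neq 1 .
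\end{align*}
Insert this into $\Box u = \n^2_{e_0,e_0}u - \sum_j \n^2_{e_j,e_j}u$ and into $\n^2_{e_0,e_j}u - \n^2_{e_j,e_0}u = R(e_0,e_j)u$.
Up to errors $O(|p| + \tau^{-1}|u| + A\tau)$, we get
\begin{equation} \label{eq: system}
	e_0p_0 = \sum_j e_jp_j + \tau^{-1}(Bp_1 - p_0), \qquad
	e_0p_j = e_jp_0 + \tau^{-1}\delta_{j1}(Bp_0 - p_1).
\end{equation}
Let $\rho := |p|^2 + \tau^{-1}|u|^2$, and note that $\tau^{-1}|u||p| \leq \tau^{-1/2}\rho$.
Since $e_0\tau > 0$ and $e_0u = p_0 + O(|u|)$, we have $e_0(\tau^{-1}|u|^2) \leq C\tau^{-1/2}\rho$.
Pair the equations \eqref{eq: system} with $2p_0$ and $2p_j$, respectively, and add.
As $B$ is symmetric, this gives
\begin{equation} \label{eq: pointwise}
	e_0\rho - 2\sum_j e_j\ip{p_0}{p_j}
		\leq 2\tau^{-1}q(p) + C\tau^{-1/2}\rho + CA\tau\rho^{1/2}.
\end{equation}

The vector field $J := \rho\, e_0 - 2\sum_j \ip{p_0}{p_j}\, e_j$ does not depend on the choice of frame.
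By \eqref{eq: connection}, $\Div\, e_0 = \tau^{-1} + O(1)$ and $\Div\, e_j = O(1)$, so $\tau\,\Div(\tau^{-1}e_a)$ is bounded for every $a$.
The left hand side of \eqref{eq: pointwise} is therefore $\tau\,\Div(\tau^{-1}J) + O(\rho)$.
The divergence theorem, with the lapse $(e_0\tau)^{-1} = 1 + O(\tau^2)$, now yields
\[
	\frac{d}{d\tau}\|u\|_\tau^2
		= \int_{\cH_\tau} \frac{\tau\,\Div(\tau^{-1}J)}{e_0\tau}\, d\mu_\tau
		\leq \left( \frac{2\lambda}{\tau} + \frac{C}{\sqrt\tau} \right)\|u\|_\tau^2 + CA\tau\|u\|_\tau .
\]
Since $\tau^{-1/2}$ is integrable, Gronwall's inequality gives
\[
	\tau^{-\lambda}\|u\|_\tau \leq C\delta^{-\lambda}\|u\|_\delta + CA\int_\delta^\tau s^{1-\lambda}\,ds,
\]
and the claim follows.
\end{proof}

\subsection{The key lemma}

The exponent $\lambda$ is determined by linear algebra.
What matters in (ii) is that it is \emph{strictly} less than $1$.

\begin{lemma} \label{le: key}
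\begin{itemize}
\item[(i)] Every vector field $u$ on $U$ satisfies $q(\n u) \leq 0$.
\item[(ii)] There is a $\lambda \in [0,1)$, depending only on $n$, such that $q(\n h) \leq \lambda|\n h|^2$ for every symmetric $2$-tensor field $h$ on $U$ with $\beta(h) = 0$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\ell_\pm := (e_0 \pm e_1)/\sqrt2$ and $p_\pm := (p_0 \pm p_1)/\sqrt2$.
Then $B\ell_\pm = \pm\ell_\pm$ and
\[
	q(p) = \ip{(B-1)p_+}{p_+} - \ip{(B+1)p_-}{p_-}.
\]
On vectors the eigenvalues of $B$ lie in $[-1,1]$, which proves (i).

On $2$-tensors the eigenvalues lie in $[-2,2]$, and the eigenspace for $\pm2$ is spanned by $\ell_\pm \otimes \ell_\pm$.
Hence
\[
	|p|^2 - q(p) = \ip{(2-B)p_+}{p_+} + \ip{(2+B)p_-}{p_-} + \sum_i |p_i|^2 \geq 0,
\]
with equality only if $p_i = 0$ and $p_\pm = c_\pm\,\ell_\pm \otimes \ell_\pm$ for some $c_\pm \in \R$.
Now $\beta(h)$ is a linear function of $p = \n h$.
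The vectors $\ell_\pm$ are lightlike with $g(\ell_+,\ell_-) = -1$.
In the case of equality, all $p_a$ are thus trace-free, and
\[
	\beta = -p_+(\ell_-,\cdot) - p_-(\ell_+,\cdot) = c_+\ell_+ + c_-\ell_- .
\]
This vanishes only if $p = 0$.
Consequently $q < 1$ on the unit sphere of the finite-dimensional space $\{p : \beta = 0\}$.
In frame components, this space and $q$ depend only on $n$, so (ii) follows from compactness of the sphere.
\end{proof}

\begin{remark}
The gauge condition cannot be omitted.
On the Misner spacetime $g = -2\,dt\,dx + 2t\,dx^2$, the tensor $h = (dt - t\,dx)^2$ solves $\Box h = 0$ and has $|h| = \tau^2/2$.
It obeys the same bounds as $\cL_Wg$ in \eqref{eq: bounds}, and its energy norm grows at the critical rate $\lambda = 1$.
\end{remark}

\subsection{Finishing the construction}

For $\delta \in (0,\tau_0)$, let $Z_\delta$ be the solution on $U$ of
\[
	\Box Z_\delta = 0, \qquad Z_\delta|_{\cH_\delta} = W|_{\cH_\delta}, \qquad \n Z_\delta|_{\cH_\delta} = \n W|_{\cH_\delta}.
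\]
It exists by (A) and Lemma~\ref{le: Cauchy}.

\begin{prop} \label{prop: approximate}
With $\lambda < 1$ as in Lemma~\ref{le: key} and $C$ independent of $\delta$, we have
\[
	\|Z_\delta - W\|_\tau \leq C\tau^2, \qquad \|\cL_{Z_\delta}g\|_\tau \leq C\delta^{1-\lambda}
\]
for all $\tau \in [\delta,\tau_0)$.
\end{prop}
\begin{proof}
The vector field $u_\delta := Z_\delta - W$ has vanishing Cauchy data on $\cH_\delta$.
By Lemma~\ref{le: identities}(i) and \eqref{eq: bounds}, $|\Box u_\delta| = |\beta(\cL_Wg)| \leq C\tau$.
Lemma~\ref{le: energy} and Lemma~\ref{le: key}(i) give the first estimate.

On $\cH_\delta$ we have $\n^2_{e_j,e_a}u_\delta = 0$, hence also $\n^2_{e_0,e_j}u_\delta = R(e_0,e_j)u_\delta = 0$ and $\n^2_{e_0,e_0}u_\delta = \Box u_\delta$.
Thus $|\n^2u_\delta| \leq C\delta$ there.
Together with \eqref{eq: bounds}, this shows that $h := \cL_{Z_\delta}g = \cL_Wg + \cL_{u_\delta}g$ satisfies $\|h\|_\delta \leq C\delta$.
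By Lemma~\ref{le: identities} and \eqref{eq: bounds}, $\beta(h) = 0$ and $|\Box h| \leq C\tau^{-1}|h|$.
Lemma~\ref{le: energy} with $A = 0$ and Lemma~\ref{le: key}(ii) give $\|h\|_\tau \leq C(\tau/\delta)^\lambda\delta$, which implies the second estimate.
\end{proof}

\section{Existence of a Killing vector field} \label{sec: Killing}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
\emph{The limit.}
By Proposition~\ref{prop: approximate}, $\int_{\cH_\tau}|Z_\delta - W|^2\,d\mu_\tau \leq C\tau^5$ for $\tau \geq \delta$.
The vector fields $Z_\delta - W$, replaced by zero on $\{\tau < \delta\}$, are therefore bounded in the Hilbert space of vector fields $u$ on $U$ with
\begin{equation} \label{eq: weighted}
	\int_0^{\tau_0} \int_{\cH_\tau} \tau^{-3}|u|^2\,d\mu_\tau\,d\tau < \infty .
\end{equation}
Along a sequence $\delta \to 0$ they converge weakly to some $u$ in this space.
Put $Z := W + u$.
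Since $\lambda < 1$, Proposition~\ref{prop: approximate} also shows that $\cL_{Z_\delta}g \to 0$ in $L^2_{\mathrm{loc}}(U)$.
Hence $\cL_Zg = 0$ on $U$ in the sense of distributions.

\emph{Smoothness up to the horizon.}
By Lemma~\ref{le: identities}(iii), in coordinates $(x^0 = t,x^1,\dots,x^n)$ on $(-\e,\e) \times \cH$, the components $\Phi$ of the pair $(Z,\n Z)$ satisfy a linear system
\[
	\p_a\Phi = P_a\Phi \qquad \text{on } \{t > 0\}.
\]
The matrices $P_a$ are built from the Christoffel symbols and the curvature of $g$, so they are smooth across $t = 0$.
By this system, $\Phi \in H^s_{\mathrm{loc}}$ implies $\Phi \in H^{s+1}_{\mathrm{loc}}$, so $Z$ is smooth on $U$.
Solving the linear ODE $\p_t\Phi = P_0\Phi$ from $t = \e/2$ then extends $Z$ smoothly to $\cH \cup U$.

\emph{The value on the horizon.}
The vector field $u = Z - W$ is now continuous up to $\cH$.
In a fixed smooth Riemannian metric on $M$, the vectors $e_a$ have length $O(\tau^{-1})$.
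If $u$ were non-zero at a point of $\cH$, we would thus have $|u| \geq c\tau$ near that point for some $c > 0$, contradicting \eqref{eq: weighted}.
Hence $Z|_\cH = V$.

\emph{Extension to $D(\Sigma)$.}
By Lemma~\ref{le: identities}(i), $\Box Z = 0$ on $U$.
By (A) and Lemma~\ref{le: Cauchy}, $Z$ extends to a solution of this equation on $D'$.
Then $\cL_Zg$ solves the homogeneous wave equation in Lemma~\ref{le: identities}(ii) and vanishes on $U$, so it vanishes on $D'$.
If $D(\Sigma)$ has further components, we set $Z = 0$ on them.

\emph{The causal character.}
On $\cH$ we have $g(Z,Z) = 0$, and the Killing equation gives
\[
	\p_tg(Z,Z) = 2g(\n_LZ,V) = -2g(\n_VV,L) = 2 .
\]
For any smooth extension of $Z$, the function $g(Z,Z)$ therefore has the sign of $t$ near $\cH$.
By Lemma~\ref{le: Cauchy}, this is the last assertion of the theorem.
\end{proof}

\begin{remark}
As in \cite{PR}, one finds afterwards that $Z = W$ on $U$.
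Indeed, the flow of $Z$ consists of isometries preserving $\cH$ and $V$, hence $\omega$ and $L$.
It therefore permutes the geodesics $t \mapsto \exp_x(tL)$ in the same way as the flow of $W$.
\end{remark}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma~\ref{le: identities}]
The Lie derivative along $Z$ of the Levi-Civita connection, or of the Ricci tensor, equals its first variation in the direction $h = \cL_Zg$.
For the connection, this reads
\begin{equation} \label{eq: var connection}
	2g\left( \n^2_{X,Y}Z - R(X,Z)Y,\, T \right) = \n_Xh(Y,T) + \n_Yh(X,T) - \n_Th(X,Y).
\end{equation}
This gives (iii).
Tracing over $X$ and $Y$ and using $\Ric = 0$ gives (i).
For the Ricci tensor, it reads
\begin{align}
	0 = 2(\cL_Z\Ric)_{ab}
		&= \Box h_{ab} + \n^c\n_ah_{bc} + \n^c\n_bh_{ac} - \n_a\n_b\,\tr_gh \nonumber \\
		&= \Box h_{ab} + \n_a\beta(h)_b + \n_b\beta(h)_a - (R*h)_{ab}, \label{eq: var Ricci}
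\end{align}
where $R*h$ arises from commuting the derivatives.
Together with (i), this gives (ii).
Both \eqref{eq: var connection} and \eqref{eq: var Ricci} are identities between linear differential operators in $Z$ with smooth coefficients, so they hold for distributions as well.
\end{proof}

\end{document}
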